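\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\x}{\mathbf x}
\newcommand{\m}{\mathbf m}
\newcommand{\ab}{\mathbf{ab}}
\newcommand{\word}{\mathsf w}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Hilb}[1]{\mathrm{Hilb}_t(#1)}
\newcommand{\shuf}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\title[Noncommutative invariants of linear groups]
{Invariant and coinvariant spaces in non-commuting variables
for arbitrary linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron and Lauve factored the algebra of symmetric polynomials in
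non-commuting variables as the tensor product of a subalgebra and the space of
place-action invariants. We prove that such a factorization exists for the
invariants of every group of matrices over every field. The subalgebra is free,
and the isomorphism is multiplication, on either side. Reflection groups are
singled out by the shuffle product: for a finite group in characteristic zero,
the invariants form a free shuffle module over the place-action invariants if
and only if the group is generated by pseudo-reflections. We also settle this
freeness question for reductive groups in characteristic zero and for finite
groups in positive characteristic. Finally, for the symmetric group on finitely
many variables, we refine the factorization by shape and show that no
subalgebra realizes this refinement.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a group of linear automorphisms of the vector space $V$ with basis
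$\x=\{x_1,\dots,x_n\}$ over a field $\K$, and let $S=\K[\x]$. When $W$ is
finite and $\K$ has characteristic zero, the theorem of Chevalley and
Shephard--Todd says that $S$ is a free module over its invariant ring $S^W$
exactly when $W$ is generated by pseudo-reflections \cite[Ch.~V, \S5]{Bou}.
Freeness amounts to a graded isomorphism
\begin{equation}\label{eq:CST}
  S\simeq S_W\otimes S^W,\qquad\text{where } S_W:=S/S^W_+S .
\end{equation}

This paper concerns the invariant subalgebra $\cN=T^W$ of the algebra
$T=\K\langle\x\rangle$ of noncommutative polynomials. Wolf \cite{Wol} showed
that $\cN$ is a free algebra for $W=\Sym_n$, and Lane \cite{Lan} and Kharchenko
\cite{Kha} did so for all $W$. Two analogs of \eqref{eq:CST} for $T$, both with
$W=\Sym_n$, are proved in \cite{BRRZ}. See \cite{BHZ,Dre} for further work on
$\cN$.

Each component $\cN_d$ also carries the \textbf{place-action} of $\Sym_d$, which
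permutes the positions of the letters. We write
$\Lambda=\bigoplus_d\cN_d^{\Sym_d}$ for its invariants. In characteristic zero,
$\Lambda$ is a copy of the vector space $S^W$. For $W=\Sym_n$ in characteristic
zero, Bergeron and Lauve \cite[Theorem~1]{BL} constructed a subspace $\cC$, in
fact a subalgebra, with $\cN\simeq\cC\otimes\Lambda$ as graded vector spaces.
Our main result removes the hypotheses on both the group and the field.

\begin{theo}\label{thm:main}
Let $\K$ be any field and $W$ any subgroup of $\GL(V)$. There is a subalgebra
$\cC$ of $\cN$, freely generated by homogeneous elements, for which both
multiplication maps
\[
  \cC\otimes\Lambda\longrightarrow\cN\longleftarrow\Lambda\otimes\cC
\]
are isomorphisms of graded vector spaces. In characteristic zero, $\cC$ may be
chosen so that, in addition, $\cC_+\cN=\cN\cC_+$ is the kernel of the
abelianization map $\cN\to S^W$.
\end{theo}

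Write $\Hilb{M}=\sum_d\dim M_d\,t^d$ for a graded space $M$. When $W$ is finite
and $\K$ has characteristic zero, averaging characters over $W$ gives
\begin{equation}\label{eq:hilb}
  \Hilb{\cC}=
  \frac{\sum_{g\in W}(1-t\tr g)^{-1}}{\sum_{g\in W}\det(1-tg)^{-1}} .
\end{equation}
Thus this quotient always has nonnegative integer coefficients. So does
$1-1/\Hilb{\cC}$, which counts the free generators of $\cC$.

Unlike \eqref{eq:CST}, then, the factorization does not detect reflection
groups. They reappear when we ask for a module structure. Under the shuffle
product $\shuf$, the space $\Lambda$ is a subalgebra of $\cN$, and we may form
the \textbf{coinvariant space} $\cN_\Lambda:=\cN/(\Lambda_+\shuf\cN)$. One has
$\cN\simeq\cN_\Lambda\otimes\Lambda$ as graded vector spaces precisely when
$\cN$ is a free $\Lambda$-module.

\begin{theo}\label{thm:shuffle}
Let $n\geq2$, and view $\cN$ as a $\Lambda$-module under the shuffle product.
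\begin{enumerate}
\item[(i)] Suppose $\K$ has characteristic zero and $V$ is a completely
reducible $W$-module. Then $\cN$ is free over $\Lambda$ if and only if $S$ is
free over $S^W$. For finite $W$, this happens if and only if $W$ is generated by
pseudo-reflections.
\item[(ii)] Suppose $\K$ has positive characteristic and $W$ is finite. Then
$\cN$ is free over $\Lambda$ if and only if $W$ is trivial.
\end{enumerate}
\end{theo}

For $W=\Sym_n$, the space $\cN$ has a basis indexed by set partitions, and it
is graded by their \textbf{shape} (the partition listing the block sizes). A
shape refinement of the factorization is given in \cite[Corollary~2]{BL}, but
only for $n=\infty$. We obtain one for finite $n$. Below, $\mu'$ is the
conjugate of $\mu$ and $q_\mu=q_{\mu_1}q_{\mu_2}\cdots$.

\begin{theo}\label{thm:shape}
Let $W=\Sym_n$ with $2\leq n<\infty$, over any field. There is a subspace $\cB$
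of $\cN$, spanned by an explicit family of monomial invariants, for which
multiplication $\cB\otimes\Lambda\to\cN$ is an isomorphism compatible with
shapes, in the sense of Section~\ref{sec:filtration}. Its shape enumerator is
\begin{equation}\label{eq:shape}
  \sum_\nu\dim\cB_\nu\,q_{\nu'}
  =\prod_{i=1}^n(1-q_i)\sum_{\mu}\dim\cN_\mu\,q_{\mu'} .
\end{equation}
No subalgebra of $\cN$ is compatible with shapes in this sense.
\end{theo}

Some of our methods have close precedents. In characteristic zero, the
one-sided form of Theorem~\ref{thm:main} can also be deduced from the
Lane--Kharchenko theorem and the freeness of right ideals in a free algebra
\cite{Coh,Lew}. That deduction needs $\Lambda$ to be complementary to the
kernel of abelianization, which fails in positive characteristic. We instead
adapt the usual proof of the Lane--Kharchenko theorem, and obtain a statement
containing both results. The ``if'' direction of Theorem~\ref{thm:shuffle}(i)
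rests on the same splitting of $T$ as the harmonic decomposition in
\cite{BRRZ}; the converse and part (ii) are the substance of that theorem. Our
constructions with words develop the convex and bimodal words of
\cite[\S6]{BL}.

Section~\ref{sec:N} fixes notation. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:C}, where we also allow infinitely many variables and describe
explicit one-sided factorizations for unitary groups and permutation groups.
Theorems~\ref{thm:shuffle} and~\ref{thm:shape} are proved in
Sections~\ref{sec:shuffle} and~\ref{sec:shape}, respectively.

\section{The algebra $\cN$ of noncommutative invariants}\label{sec:N}

\subsection{Words}
The words of length $d$ in $\x$ form a basis of $T_d=V^{\otimes d}$, which we
order lexicographically with $x_1<\dots<x_n$. The \textbf{leading word} of a
nonzero homogeneous polynomial is the least word in its support. The leading
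word of a product is the concatenation of the leading words of the factors, and
polynomials with distinct leading words are linearly independent.

Define linear operators $\partial_i$ on $T$ by $\partial_i1=0$ and
$\partial_i(wx_j)=\delta_{ij}w$. For $f\in T$ and $h\in T_+$, we have
\begin{equation}\label{eq:partial}
  \partial_i(fh)=f\,\partial_ih,
  \qquad\text{and}\qquad
  h=0\iff\partial_ih=0\ \text{ for all } i .
\end{equation}

\subsection{The place-action}
The \textbf{content} of a word is the vector $\alpha\in\N^n$ of multiplicities
of its letters. Let $T_\alpha$ be the span of the words of content $\alpha$, and
let $\gamma_\alpha$ be their sum. The $\gamma_\alpha$ form a basis of the space
$\Gamma=\bigoplus_dT_d^{\Sym_d}$ of symmetric tensors. Since the place-action
commutes with $\GL(V)$, the space $\Gamma$ is $W$-stable and
$\Lambda=\Gamma^W$. Note also that $\partial_i\Gamma\subseteq\Gamma$.

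\subsection{Comparing $\Lambda$ with $S^W$}\label{sec:compare}
Let $\ab:T\to S$ be the \textbf{abelianization} map and put
$I=\cN\cap\ker\ab$, a two-sided ideal of $\cN$. In characteristic zero,
$T=\Gamma\oplus\ker\ab$ as $\GL(V)$-modules. Taking invariants, we get
\begin{equation}\label{eq:split}
  \cN=\Lambda\oplus I
  \qquad\text{and}\qquad
  \ab:\Lambda\xrightarrow{\ \sim\ }S^W .
\end{equation}

In positive characteristic, Theorem~\ref{thm:main} becomes false if $\Lambda$
is replaced by $S^W$. Take $\K=\mathbb F_4$, $n=3$, and a primitive cube root
of unity $\omega$. Let $W$ be generated by all invertible monomial matrices and
by $g=(\omega^{ij})_{0\le i,j\le2}$. In degree $3$, the only elements of $T$
fixed by the monomial matrices are the multiples of $f=x_1^3+x_2^3+x_3^3$. Now
\[
  g\cdot f=\sum_{i=0}^2(x_1+\omega^ix_2+\omega^{2i}x_3)^3
\]
contains the word $x_1x_2x_3$ with coefficient $3=1$, so $\cN_3=0$. In
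commuting variables, however, the same sum equals $3f+18x_1x_2x_3=f$. Hence
$S^W_3\neq0$, and no graded isomorphism $\cN\simeq\cC\otimes S^W$ exists.

\section{The subalgebra $\cC$ of $\cN$ (Case: $W$ arbitrary)}\label{sec:C}

\subsection{Prefix-closed subspaces}
Call a graded subspace $D$ of $T$ \textbf{prefix-closed} if $1\in D$ and
$\partial_iD\subseteq D$ for all $i$. Fix such a $D$ that is stable under $W$.
A graded subspace $R$ of $\cN_+$ is \textbf{admissible} if, for every $d\geq1$,
\[
  \cN_d=R_d\oplus U_d,
  \qquad\text{where}\quad
  U_d:=D_d^W+\sum_{0<a<d}R_a\,\cN_{d-a}.
\]
As $U_d$ involves only $R_1,\dots,R_{d-1}$, admissible subspaces can be built
one degree at a time, by choosing arbitrary complements. Every such choice
leads to a factorization.

\begin{prop}\label{prop:key}
Let $R$ be admissible, with homogeneous basis $\{r_j\}$.
\begin{enumerate}
\item[(i)] If $\sum_jr_jf_j+h=0$ with $f_j\in T$ and $h\in D$, then $h=0$ and
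every $f_j=0$.
\item[(ii)] The $r_j$ freely generate a subalgebra $\cC$ of $\cN$, and
multiplication $\cC\otimes D^W\to\cN$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(i). We may take the relation to be homogeneous of degree $d$. We induct on
$d$, the case $d=0$ being clear. Let $d\geq1$, and call a relation
\emph{short} if $f_j=0$ whenever $\deg r_j=d$.

In a short relation, $h$ and all the $f_j$ lie in $T_+$. Applying $\partial_i$
gives $\sum_jr_j\,\partial_if_j+\partial_ih=0$, a relation of degree $d-1$ with
$\partial_ih\in D$. By induction, $\partial_if_j=\partial_ih=0$ for all $i$ and
$j$. By \eqref{eq:partial}, short relations are therefore trivial.

Now take any relation of degree $d$ and any $g\in W$. The $r_j$ are invariant,
so
\[
  \sum_jr_j\,(gf_j-f_j)+(gh-h)=0,\qquad\text{with } gh-h\in D .
\]
This relation is short, because $f_j$ is a scalar when $\deg r_j=d$. It follows
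that $f_j\in\cN$ for all $j$ and that $h\in D^W$. Hence
$\sum_{\deg r_j=d}r_jf_j$ lies in $R_d\cap U_d=0$. The original relation is
thus short, and so trivial.

(ii). By (i) and admissibility, $\cN=D^W\oplus\bigoplus_jr_j\cN$. Induction on
degree shows that the products $r_{j_1}\cdots r_{j_k}h$, with $k\geq0$ and $h$
running over a homogeneous basis of $D^W$, form a basis of $\cN$. As
$1\in D^W$, both claims follow.
\end{proof}

The choice $D=\K$ gives the Lane--Kharchenko theorem. From now on we take
$D=\Gamma$, so that $D^W=\Lambda$.

\subsection{Proof of main theorem}
Reversal of words is an anti-automorphism of $T$ that commutes with $W$ and
fixes $\Gamma$. So Proposition~\ref{prop:key} has a mirror image, in which
$U_d$ is replaced by $U_d'=\Lambda_d+\sum_{0<a<d}\cN_{d-a}R_a$ and the
conclusion concerns $\Lambda\otimes\cC\to\cN$. We construct an $R$ that is
admissible in both senses.

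Suppose $R_1,\dots,R_{d-1}$ have been chosen to satisfy both conditions. They
extend to a subspace admissible in either one of the two senses. Part (i) of
the proposition and its mirror image then give
\[
  \dim U_d=\dim\Lambda_d+\sum_{0<a<d}\dim R_a\,\dim\cN_{d-a}=\dim U'_d .
\]
Two subspaces of equal dimension in a finite-dimensional space have a common
complement. (If they are proper, their union is not the whole space; adjoin to
both a vector outside the union and repeat.) Let $R_d$ be a common complement
of $U_d$ and $U_d'$ in $\cN_d$. The resulting $\cC$ proves the first assertion
of Theorem~\ref{thm:main}.

In characteristic zero we arrange, inductively, that $R\subseteq I$. Indeed,
$\sum_aR_a\cN_{d-a}$ and $\sum_a\cN_{d-a}R_a$, summed over $0<a<d$, are then
subspaces of $I_d$ of equal dimension. Take for $R_d$ a common complement of
them in $I_d$. By \eqref{eq:split}, it is complementary to both $U_d$ and
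$U'_d$ in $\cN_d$. Finally, $\cC_+\cN=R\cN$ and $\cN\cC_+=\cN R$ are contained
in $I$ and are complementary to $\Lambda$, so both equal $I$. \qed

\medskip
Suppose $\x$ is infinite, and let $T_d$ be the space of formal linear
combinations of words of length $d$, that is, of $d$-linear forms on the space
with basis $\x$. Let $W$ be any group of automorphisms of that space. Then
\eqref{eq:partial} still holds, and so Proposition~\ref{prop:key} holds with
the same proof. The two-sided factorization follows as above whenever each
$\cN_d$ is finite-dimensional. This includes the case $W=\Sym_\infty$ of
\cite{BL}.

\subsection{Explicit descriptions of $\cC$}\label{sec:explicit}
We give explicit admissible subspaces in two settings. In each, the conclusion
is the factorization $\cC\otimes\Lambda\simeq\cN$ of
Proposition~\ref{prop:key}.

First let $\K=\mathbb C$ and let $W$ be unitary; up to conjugacy, this covers
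all finite groups. Make the words an orthonormal basis of $T$. For $h\in\cN$,
let $h^\dagger$ be the adjoint of right multiplication by $h$. It commutes with
$W$, and so preserves $\cN$. The following choice imitates the wandering
subspaces of operator theory \cite{Pop}.

\begin{prop}
The subspace
$R=\{r\in I: h^\dagger r\in\Lambda\text{ for all }h\in\cN_+\}$ is admissible,
and multiplication $\cC\otimes\Lambda\to\cN$ is an isometry. The algebra $\cC$
does not depend on the choice of a $W$-invariant Hermitian form on $V$, and it
is stable under the normalizer of $W$ in $\GL(V)$.
\end{prop}

\begin{proof}
The sum in \eqref{eq:split} is orthogonal, and
$\langle r,fh\rangle=\langle h^\dagger r,f\rangle$. Hence $R$ is the orthogonal
complement of $I\cN_+$ in $I$. By induction on degree, $I=R\cN$. Thus
$I\cN_+=R\cN_+$, and $R$ is admissible.

Take homogeneous $r,r'\in R$ and $f,h\in\cN$ with $\deg rf=\deg r'h$. If
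$\deg r=\deg r'$, then
$\langle rf,r'h\rangle=\langle r,r'\rangle\langle f,h\rangle$. If
$\deg r<\deg r'$, then $h^\dagger f\in\cN_+$ and
$\langle rf,r'h\rangle=\langle r\,(h^\dagger f),r'\rangle=0$. So
$\Lambda\oplus(R\otimes\cN)\to\cN$ is an isometry, and iterating gives the
second claim. Finally, the operators $h^\dagger$ are exactly the contractions,
in the last places, with the elements of $T(V^*)^W_+$. This describes $R$ in
terms of $W$ alone.
\end{proof}

Next let $\K$ be arbitrary and let $W$ be any group of permutations of $\x$. A
word of length $d$ is \textbf{minimal} if it is least in its $W$-orbit, and
\textbf{convex} if it is least in its $(W\times\Sym_d)$-orbit. A minimal,
non-convex word is \textbf{bimodal} if it is not of the form $uv$ with $u$
minimal and non-convex, and $v$ minimal and nonempty. Write $m_w$ for the sum of
the $W$-orbit of $w$. For $W=\Sym_n$, the minimal words are the restricted
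growth words, and we are back in the setting of \cite[\S6]{BL}.

\begin{prop}
The span $R$ of the $m_u$, for $u$ bimodal, is admissible.
\end{prop}

\begin{proof}
The orbit sums for $W$ and for $W\times\Sym_d$ form bases of $\cN_d$ and
$\Lambda_d$. Their leading words are the minimal and the convex words,
respectively. A product $uv$ of minimal words is minimal, being the leading
word of $m_um_v$. A prefix of a minimal (respectively, convex) word is minimal
(respectively, convex), since a symmetry that lowers the prefix lowers the
word.

It follows that the products $uv$, with $u$ bimodal and $v$ minimal, are
minimal and non-convex. By induction on length, every minimal non-convex word
is such a product. It is so in only one way: if $uv=u'v'$ with $u'=uz$, then
$z$ is a prefix of $v$, hence minimal, hence empty because $u'$ is bimodal.
Comparing leading words, we see that the $m_um_v$ together with the above basis
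of $\Lambda$ form a basis of $\cN$. In degree $d\ge1$, those with $v$ empty span
$R_d$ and the others span $U_d$.
\end{proof}

\section{The coinvariant space of $\cN$ (Case: $W$ finite or reductive)}
\label{sec:shuffle}

\subsection{The shuffle product}
With the shuffle product and the deconcatenation coproduct, $T$ is a
commutative graded connected Hopf algebra on which $\GL(V)$ acts by
automorphisms. Its graded dual is the tensor algebra $T(V^*)$, with $V^*$
primitive \cite[Ch.~1]{Reu}. The space $\Gamma$ is the annihilator of the
commutator ideal of $T(V^*)$, which is a Hopf ideal. So $\Gamma$ is a Hopf
subalgebra, dual to the symmetric algebra $S(V^*)$, and $\Lambda=\Gamma^W$ is a
shuffle subalgebra of $\cN$.

Let $M$ be a nonnegatively graded module over a connected graded algebra $A$,
and let $H$ be a graded complement of $A_+M$. Recall that $A\otimes H\to M$ is
always onto, that it is bijective if and only if $M$ is free, and that graded
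direct summands of such free modules are free. This justifies the remark
preceding Theorem~\ref{thm:shuffle}.

A graded connected Hopf algebra is a free module over each of its graded Hopf
subalgebras \cite[Thm.~4.4]{MM}. Therefore, for every graded complement $Q$ of
$\Gamma_+\shuf T$ in $T$, the shuffle product gives an isomorphism
\begin{equation}\label{eq:Q}
  Q\otimes\Gamma\xrightarrow{\ \sim\ }T .
\end{equation}

\subsection{Characteristic zero}
Here $v_1\cdots v_d\mapsto v_1\shuf\cdots\shuf v_d$ is an equivariant algebra
isomorphism $S\to\Gamma$, by which we identify $S^W$ with $\Lambda$. Tensor
products of completely reducible representations are completely reducible in
characteristic zero, by a theorem of Chevalley \cite[p.~88]{Che}. So under the
hypothesis of Theorem~\ref{thm:shuffle}(i), we may take $Q$ to be $W$-stable.
Taking traces in \eqref{eq:Q} gives
\[
  \sum_{d\geq0}\tr(g\,|\,Q_d)\,t^d=\frac{\det(1-tg)}{1-t\tr g}
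  \qquad(g\in W).
\]
The numerator has degree $n$, and completely reducible modules are determined
by their characters. Thus
\begin{equation}\label{eq:stable}
  Q_{n+k}\simeq Q_n\otimes V^{\otimes k}\quad(k\geq0),
  \qquad\text{and}\qquad \dim Q_n=(n-1)^n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shuffle}(i)]
For an irreducible $W$-module $M$, put $\Cov(M)=(M\otimes S)^W$. As an
$S^W$-module, the $M^*$-isotypic component of $S$ is a direct sum of a positive
number of copies of $\Cov(M)$. So $S$ is free if and only if every $\Cov(M)$
is free. By \eqref{eq:Q}, the module $\cN\simeq(Q\otimes S)^W$ is a direct sum
of shifted copies of the $\Cov(M)$, for $M$ occurring in $Q$. Hence $\cN$ is
free if $S$ is.

Conversely, suppose $\cN$ is free. We first discard the part of $V$ that does
not contribute to invariants. Write $V=V'\oplus V''$ as a $W$-module, where $V'$
is the sum of the irreducible submodules whose duals occur in $T$. If a tensor
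product $M_1\otimes\dots\otimes M_d$ of irreducible submodules of $V$ has a
nonzero invariant, then each $M_i^*$ occurs in the product of the other
factors, so each $M_i$ lies in $V'$. Therefore $\cN=T(V')^W$ and
$S^W=S(V')^W$. Moreover, $S=S(V')\otimes S(V'')$ is free over $S^W$ if $S(V')$
is. If $M\subseteq V'$ is irreducible, then $M\otimes T$ contains a nonzero
invariant. This invariant lies in $T(V')$, so $M^*$ occurs in $T(V')$.

Replacing $V$ by $V'$, we may thus assume that the irreducible modules
occurring in $T$ are closed under duality. If now $n\leq1$, then $S^W$ is $\K$
or $\K[x_1^m]$, and $S$ is free over it. If $n\geq2$, then $Q_n$ contains an
irreducible $M_0$ by \eqref{eq:stable}, and $M_0^*$ occurs in some $T_j$. Let
$M$ be irreducible with $\Cov(M)\neq0$. Then $M^*$ occurs in $S$, hence in $T$,
and so $M$ occurs in some $T_k$. We obtain embeddings
\[
  M\hookrightarrow M_0\otimes M_0^*\otimes M
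   \hookrightarrow Q_n\otimes V^{\otimes(j+k)}\simeq Q_{n+j+k}.
\]
So a shift of $\Cov(M)$ is a direct summand of $\cN$, and is free. Thus $S$ is
free. The statement about finite groups follows from the
Chevalley--Shephard--Todd theorem.
\end{proof}

For example, let $W=\{\pm1\}$ with $n=2$. Formula \eqref{eq:hilb} and the
isomorphism \eqref{eq:Q} give
\[
  \Hilb{\cC}=1+t^2+8t^4+28t^6+\cdots,\qquad
  \Hilb{\cN_\Lambda}=1+t^2+8t^4+32t^6+\cdots,
\]
so freeness first fails in degree $6$.

\subsection{Positive characteristic}
Now let $\K$ have characteristic $p>0$ and let $W$ be finite. We use the
standard facts that projective $\K W$-modules are injective, and that duality
permutes the indecomposable ones. In particular, a projective subquotient of a
finite-dimensional module is isomorphic to a direct summand of it.

\begin{proof}[Proof of Theorem~\ref{thm:shuffle}(ii)]
If $W$ is trivial, freeness is \eqref{eq:Q}. Suppose conversely that $\cN$ is
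free over $\Lambda$, and put $\overline T=T/(\Gamma_+\shuf T)$.

\smallskip
\emph{Step 1: every indecomposable projective $\K W$-module is a summand of some
$\overline T_d$.}
Let $L\subseteq T(V^*)$ be the free Lie algebra on $V^*$, and let
$L'=\bigoplus_{d\geq2}L_d$. For $a_1,\dots,a_k\in L'$ and $J\subseteq[k]$, write
$a_J$ for the ordered product of the $a_j$ with $j\in J$. As the $a_j$ are
primitive, for $h\in\Gamma_+$ and $f\in T$ we have
\[
  \langle a_1\cdots a_k,\,h\shuf f\rangle
  =\sum_{J\subseteq[k]}\langle a_J,h\rangle\,
    \langle a_{[k]\setminus J},f\rangle=0,
\]
because $a_J$ is either $1$ or in the commutator ideal. So the enveloping
algebra $\mathfrak U(L')\subseteq\mathfrak U(L)=T(V^*)$ lies in the graded dual
of $\overline T$.

The group $W$ acts faithfully on $L_2\oplus L_3$. Indeed, choose $0\neq c\in L_2$.
If $g$ acts trivially, then $\eta=g\xi-\xi$ commutes with $c$ for every
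$\xi\in V^*$. Were $\eta$ nonzero, $c\eta=\eta c$ would make $c$ a multiple of
$\eta^2$, which is not in the commutator ideal. Hence $g=1$.

Apply the normal basis theorem to the fraction field of $S(L_2\oplus L_3)$, and
clear denominators with an invariant. This yields a copy of $\K W$ inside
$S(L')$. By the Poincar\'e--Birkhoff--Witt theorem, $S(L')$ is a direct sum of
subquotients of the spaces $\mathfrak U(L')_d$. By the Krull--Schmidt theorem,
every indecomposable projective is a summand of one of these subquotients, and
hence of some $(\overline T_d)^*$. Dualizing gives the claim.

\smallskip
\emph{Step 2: $\Gamma$ is free over $\Lambda$.}
Let $P$ be an indecomposable projective summand of $\overline T_d$. Lift it to a
$W$-submodule $P$ of $T_d$, and choose a complement $Q$ (not necessarily
$W$-stable) containing $P$. By \eqref{eq:Q}, there is a graded $\Gamma$-linear
projection $\psi$ of $T$ onto $P\shuf\Gamma\simeq P\otimes\Gamma$. Since $P$ is
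projective, Higman's criterion provides a linear map $\theta:P\to P$ with
$\sum_{g\in W}g\theta g^{-1}=1$. Then
\[
  \sum_{g\in W}g\,(\theta\otimes1)\,\psi\,g^{-1}
\]
is a projection of $T$ onto $P\otimes\Gamma$ that is both $\Gamma$-linear and
$W$-equivariant. So $(P\otimes\Gamma)^W$ is, up to shift, a graded direct
summand of the $\Lambda$-module $\cN$, and is free. By Step 1, this applies to
every indecomposable summand of $\K W$. Hence
$(\K W\otimes\Gamma)^W\simeq\Gamma$ is free.

\smallskip
\emph{Step 3: $\Gamma$ has finite rank over $\Lambda$.}
Put $A=S(V^*)$ and $\tau=\sum_{g\in W}g$. The space $\Lambda_d$ is dual to
$A_d/\sum_g(g-1)A_d$, so $\dim\Lambda_d\geq\dim\tau(A_d)$. By the linear
independence of field automorphisms, $\tau(a)\neq0$ for some homogeneous
$a\in A$, say of degree $e$. Note that $\tau(A)\supseteq\tau(a)A^W$. By
Noether's theorem, $A$ is generated as an $A^W$-module by finitely many
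homogeneous elements, say $m$. For real $0<t<1$, it follows that
\[
  \Hilb{\Gamma}=\Hilb{A}\leq m\,\Hilb{A^W}\leq m\,t^{-e}\,\Hilb{\Lambda}.
\]
The quotient $\Hilb{\Gamma}/\Hilb{\Lambda}$ enumerates a homogeneous basis of
$\Gamma$ over $\Lambda$. It stays bounded as $t\to1$, so that basis is finite.

\smallskip
\emph{Step 4: $W$ is trivial.}
Let $d$ be a power of $p$ exceeding the degrees of the basis elements. Then
$\Gamma_d\subseteq\Lambda_d+\Gamma_+\shuf\Gamma_+$. For $g\in W$ and
$\xi\in V^*$, consider
\[
  (g\xi-\xi)^d=g(\xi^d)-\xi^d\in A_d=(\Gamma_d)^* .
\]
The left side is primitive, so it vanishes on $\Gamma_+\shuf\Gamma_+$. The right
side vanishes on $\Lambda_d$. So this element is zero, and $g\xi=\xi$.
\end{proof}

We do not know whether, for every reflection group in characteristic zero, the
subalgebra $\cC$ can be chosen so that it also represents $\cN_\Lambda$.

\section{Shape enumeration (Case: $W=\Sym_n$)}\label{sec:shape}

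\subsection{The shape filtration}\label{sec:filtration}
In this section, partitions have at most $n$ parts and are viewed as vectors in
$\N^n$. Partitions of the same size are compared in dominance order. Let
$\cN_\mu$ be the space of invariants supported on words whose content is a
rearrangement of $\mu$. Its dimension is the number of set partitions of shape
$\mu$. Let $\m_\mu$ be the sum of all these words, so that the $\m_\mu$ form a
basis of $\Lambda$. Put $\cN_{\leq\mu}=\bigoplus_{\nu\leq\mu}\cN_\nu$.

The refinement in \cite{BL} combines shapes by taking the union of their parts.
This cannot work for finite $n$. Already for $n=2$, the quotient of
$\sum_\mu\dim\cN_\mu\,q_\mu$ by $\sum_\mu q_\mu$ contains the term
$-2q_2q_1^2$. We add shapes as vectors instead.

Let $\pi_\mu:T\to T_\mu$ be the projection that keeps the words of content
$\mu$, and let $W_\mu$ be the stabilizer of $\mu$ in $\Sym_n$. Then $\pi_\mu$
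maps $\cN_\mu$ isomorphically onto $G_\mu:=T_\mu^{W_\mu}$, kills the other
$\cN_\nu$, and sends $\m_\mu$ to $\gamma_\mu$. For $f\in\cN_{\leq\nu}$ and
$h\in\cN_{\leq\rho}$, we have
\begin{equation}\label{eq:top}
  fh\in\cN_{\leq\nu+\rho}
  \qquad\text{and}\qquad
  \pi_{\nu+\rho}(fh)=\pi_\nu(f)\,\pi_\rho(h).
\end{equation}
To see this, let $\alpha$ and $\beta$ be the contents of words in $f$ and $h$.
Any $k$ entries of $\alpha$ sum to at most $\nu_1+\dots+\nu_k$, and similarly
for $\beta$ and $\rho$. Adding these inequalities gives the first claim. If
$\alpha+\beta=\nu+\rho$, equality holds for the first $k$ entries, for every
$k$. So $\alpha=\nu$ and $\beta=\rho$, which gives the second.

Say that a subspace $\cB$ of $\cN$ is \textbf{compatible with shapes} if it has
a basis $\{b\}$, with a partition $\lambda(b)$ attached to each $b$, such that
for every $\mu$ the products $b\,\m_\rho$ with $\lambda(b)+\rho\leq\mu$ form a
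basis of $\cN_{\leq\mu}$. Taking $\mu=(d)$ shows that multiplication
$\cB\otimes\Lambda\to\cN$ is then an isomorphism. By \eqref{eq:top} and
triangularity, the condition is equivalent to the following: each $b$ lies in
$\cN_{\leq\lambda(b)}$, and
\begin{equation}\label{eq:basis}
  \bigl\{\pi_{\lambda(b)}(b)\,\gamma_\rho:\lambda(b)+\rho=\mu\bigr\}
  \ \text{ is a basis of } G_\mu\text{ for every }\mu .
\end{equation}
Let $\cB_\nu$ be the span of the $b$ with $\lambda(b)=\nu$. Since
$q_{(\nu+\rho)'}=q_{\nu'}q_{\rho'}$ and
$\sum_\rho q_{\rho'}=\prod_{i=1}^n(1-q_i)^{-1}$, counting in \eqref{eq:basis}
gives \eqref{eq:shape}.

\subsection{Ranked words}
Write $i$ for the letter $x_i$. The convex words of Section~\ref{sec:explicit}
are now the words $\word(\rho)=1^{\rho_1}2^{\rho_2}\cdots n^{\rho_n}$. Call a
word \textbf{ranked} if its content $\mu$ is a partition and it is least in its
$W_\mu$-orbit. Each set partition with at most $n$ blocks gives one ranked word:
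number its blocks by decreasing size, breaking ties by least element.

We place \textbf{cuts} in a word $w=w_1\cdots w_d$ from left to right, starting
with a cut at position $0$. After a cut at $i$, the next cut is at the least
$j>i$, if there is one, for which $w_1\cdots w_j$ is ranked and
$w_{i+1}\cdots w_j$ is not convex. For instance, $121211$ is cut as
$|121|2|11$. Call $w$ \textbf{tail-free} if it has a cut at position $d$. Such
a word is ranked. For $n=2$, the nonempty tail-free words of length at most $4$
are $121$, $211$, $1121$, $1212$ and $1221$.

\begin{prop}\label{prop:B}
The span $\cB$ of the $m_u$, for $u$ tail-free, is compatible with shapes, with
$\lambda(m_u)$ the content of $u$.
\end{prop}

\begin{proof}
For $u$ ranked of content $\nu$, the polynomial $\pi_\nu(m_u)$ is the sum of the
$W_\nu$-orbit of $u$, and has leading word $u$. These polynomials form a basis
of $G_\nu$, so the leading words of elements of $G_\nu$ are exactly the ranked
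words of content $\nu$. By \eqref{eq:top}, $\pi_\nu(m_u)\gamma_\rho$ lies in
$G_{\nu+\rho}$. Its leading word $u\,\word(\rho)$ is therefore ranked.

To prove \eqref{eq:basis}, it remains to see that every ranked word $w$ can be
written uniquely as $u\,\word(\rho)$ with $u$ tail-free. The prefix of $w$ up to
its last cut is tail-free. The remainder is convex, since otherwise there would
be a further cut. Conversely, if $u$ is tail-free, then the last cut of
$u\,\word(\rho)$ is at the end of $u$, because prefixes of convex words are
convex.
\end{proof}

\subsection{The obstruction to a subalgebra}
The next proposition completes the proof of Theorem~\ref{thm:shape}.

\begin{prop}
For $n\geq2$, no subalgebra of $\cN$ is compatible with shapes.
\end{prop}

\begin{proof}
Suppose $\cB$ is such a subalgebra. The products $b\,\m_\rho$ are linearly
independent, so $\cB\cap\cN_{\leq\nu}$ is spanned by the $b$ with
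$\lambda(b)\leq\nu$. Put
$B_\nu=\pi_\nu(\cB\cap\cN_{\leq\nu})=\pi_\nu(\cB_\nu)$. By \eqref{eq:top} and
\eqref{eq:basis},
\begin{equation}\label{eq:B}
  B_\nu B_\kappa\subseteq B_{\nu+\kappa}
  \qquad\text{and}\qquad
  G_\mu=\bigoplus_{\nu+\rho=\mu}B_\nu\,\gamma_\rho .
\end{equation}
We need only shapes with at most two parts. Let $N_{i,j}$ be the number of set
partitions of shape $(i,j)$, taken to be zero if $(i,j)$ is not a partition. By
\eqref{eq:shape}, $\dim B_{ij}=N_{i,j}-N_{i-1,j}-N_{i-1,j-1}+N_{i-2,j-1}$.
Hence
\[
  \dim B_{21}=\dim B_{22}=2,\qquad \dim B_{31}=1,\qquad \dim B_{32}=5,
\]
and $\dim B_{53}=56-35-15+10=16$.

By \eqref{eq:B}, we have $B_{21}x_1\cap B_{31}=0$, and $B_{32}$ meets
$B_{21}\gamma_{11}+B_{22}x_1$ trivially. The latter space has codimension at
most $3$ in
\[
  E:=B_{21}T_{11}+B_{22}x_1+B_{31}x_2 .
\]
So $B_{32}$ contains a two-dimensional subspace $F$ with $F\cap E=0$. We also
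have $B_{21}x_2\cap B_{22}=0$, since the elements of $B_{22}$ are fixed by the
exchange of $x_1$ and $x_2$.

We claim that the following sum of subspaces of $B_{53}$ is direct:
\[
  B_{21}B_{32}+B_{22}B_{31}+B_{31}B_{22}+FB_{21}.
\]
Suppose $f_1+f_2+f_3+f_4=0$, with $f_i$ in the $i$th summand. Keep only the
words whose first five letters have content $(3,2)$. This sends $f_1+f_2+f_3$
into $E\otimes T_{21}$ and leaves $f_4\in F\otimes T_{21}$ unchanged, so
$f_4=0$. Next keep only the words whose first four letters have content
$(2,2)$. This sends $f_1$ into $B_{21}x_2\otimes T_{31}$, kills $f_3$, and
leaves $f_2\in B_{22}\otimes T_{31}$ unchanged, so $f_2=0$. The same argument
with content $(3,1)$ gives $f_3=0$, and then $f_1=0$.

It follows that $16=\dim B_{53}\geq10+2+2+4=18$, a contradiction.
\end{proof}

\end{document}
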